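\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*\RR{\mathbb{R}}
\newcommand*\CC{\mathbb{C}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\dd{\mathrm{d}}
\newcommand*\bx{\mathbf{x}}
\newcommand*\by{\mathbf{y}}
\newcommand*\BMO{\mathrm{BMO}}
\newcommand*\Hank{\mathrm{H}}
\newcommand*\Riesz{\mathcal{R}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\Sch{\mathrm{S}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Multipliers and Riesz transforms on $ax+b$ hypergroups]{A short proof of the multiplier and Riesz transform theorems on $ax+b$ hypergroups}
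\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_\nu=-\partial_u^2+e^{2u}L_\nu$, where $L_\nu$ is the Bessel operator of real dimension $\nu\geq1$. Martini and Plewa proved a sharp Mihlin--H\"ormander theorem for $\Delta_\nu$ and the $L^p$-boundedness, $1<p<\infty$, of its Riesz transforms. We give a short proof of both theorems, endpoint bounds included. The large-scale gradient estimate is deduced from Plancherel's formula, with no analysis of the heat kernel of $\Delta_\nu$. For $p>2$, an exact factorisation of the resolvent reduces the low-frequency part of the Riesz transforms to a scalar singular integral on the real line. No operator-valued multiplier theorem, Dunkl theory or kernel asymptotics are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Fix a real number $\nu\geq1$. Give the half-line $X_\nu=[0,\infty)$ the measure $x^{\nu-1}\,\dd x$, and let $L_\nu=-\partial_x^2-(\nu-1)x^{-1}\partial_x$. The measure space underlying the $ax+b$ hypergroup is $G_\nu=X_\nu\times\RR$, with $\dd\mu=x^{\nu-1}\,\dd x\,\dd u$. Put
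\[
Y_0=\partial_u,\qquad Y_1=e^u\partial_x,\qquad \nabla=(Y_0,Y_1).
\]
The form $\|\nabla f\|_2^2$, on its maximal domain in $L^2(G_\nu)$, defines the Neumann realisation of
\[
\Delta_\nu=-\partial_u^2+e^{2u}L_\nu .
\]
For integer $\nu$ this is the distinguished Laplacian of the group $\RR^\nu\rtimes\RR$, acting on functions that are radial in $\RR^\nu$. For every $\nu$, the measure of a ball grows exponentially with its radius.

Our aim is to give short proofs of the two main theorems of Martini and Plewa \cite[Theorems 1.1 and 1.2]{MP}. In the statements, $L^2_s$ is the Sobolev space on $\RR$, and $\chi$ is a smooth function with $\mathbf 1_{[1/2,2]}\leq\chi\leq\mathbf 1_{[1/4,4]}$. The spaces $H^1$ and $\BMO$ are those of \cite{MP}; see Definition \ref{def:adm}.

\begin{thm}\label{thm:mult}
Let $s_0>3/2$ and $s_\infty>(\nu+1)/2$, and let $F:[0,\infty)\to\CC$ be a bounded Borel function with
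\begin{equation}\label{eq:hyp}
\sup_{t>0}\,(1+t)^{-(2-\nu)_+/2}\|F(t\cdot)\chi\|_{L^2_{s_0}}+\sup_{t\geq1}\|F(t\cdot)\chi\|_{L^2_{s_\infty}}<\infty .
\end{equation}
Then $F(\sqrt{\Delta_\nu})$ is bounded on $L^p(G_\nu)$ for $1<p<\infty$, and has bounded extensions $L^1\to L^{1,\infty}$, $H^1\to L^1$ and $L^\infty\to\BMO$.
\end{thm}

\begin{thm}\label{thm:riesz}
For $i=0,1$, the operator $\Riesz_i=Y_i\Delta_\nu^{-1/2}$ is bounded on $L^p(G_\nu)$ for $1<p<\infty$, and has bounded extensions $L^1\to L^{1,\infty}$ and $H^1\to L^1$.
\end{thm}

On $ax+b$ groups, the multiplier theorem and the Riesz transform bounds for $p\leq2$ are due to Hebisch and Steger \cite{HS}. M\"uller and Thiele \cite{MT} reproved the basic multiplier estimate by means of pointwise bounds for wave kernels. The range $p>2$ was settled by Martini \cite{Ma}, after partial results including \cite{GS}. The proof in \cite{Ma} rests on an operator-valued multiplier theorem. So do its extensions to $G_\nu$ \cite{MP}, to solvable extensions of Carnot groups \cite{MP2} and to Damek--Ricci spaces \cite{LM}.

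Two recent general results are also relevant. Chen, Jiang, Li and Li \cite{CJLL}, building on \cite{OSS}, proved the weak type $(1,1)$ of the Riesz transform on all complete manifolds and on a wide class of Dirichlet spaces. This concerns only the weak type bound and the range $p\leq2$ in Theorem \ref{thm:riesz}, which here follow in a few lines from the estimates needed for Theorem \ref{thm:mult}. Chen, Duong, Li and Yan \cite{CDLY} treat $p>2$ on complete manifolds without boundary that satisfy $|\nabla e^{-t\Delta}f|^2\leq Ce^{-t\Delta}|\nabla f|^2$; we do not know whether this inequality holds on $G_\nu$. Neither result is used below.

\subsection{Proof strategy}

The proof in \cite{MP} combines Calder\'on--Zygmund theory with weighted gradient estimates for the heat kernel. For $p>2$ it also needs asymptotics of the Riesz kernels at zero and at infinity, a Dunkl extension of $G_\nu$, and an operator-valued spectral multiplier theorem. Applying the latter requires in turn the scalar Hankel and Dunkl multiplier theorems and weighted estimates from \cite{Ma}.

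We keep the Calder\'on--Zygmund argument of \cite{HS,Va}, with the rectangles of \cite{MP}. We also keep the familiar decomposition of a multiplier according to the support of its Fourier transform, as in \cite{MOV,MP}. Both are proved here in the form we need. The remaining ingredients are replaced by two observations.

The first concerns gradients. The kernel of $F(\sqrt{\Delta_\nu})$ is built from a radial profile $k(r)$. Its gradient is governed by $k'+\frac\nu2k$, up to a term that is small on most of each large sphere. One integration by parts bounds the $L^2$ norm of $k'+\frac\nu2k$ by the Plancherel norm of $sF(s)$. The Cauchy--Schwarz inequality then estimates the kernel and its gradient in $L^1$, at all scales (Proposition \ref{prop:main}).

The second concerns $p>2$. In suitable variables, the resolvent of $\Delta_\nu$ is an average of the operators $\exp(-(e^{2u}+e^{2v})L_\nu/4b)$, $b>0$, with weights that depend on $u,v$ only through $u-v$. By the semigroup law it is therefore an average of products
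\[
P_b\circ(\text{convolution in }u)\circ P_b,\qquad P_b=\exp(-e^{2u}L_\nu/4b),
\]
and $P_b$ is a contraction on every $L^p$. For the low-frequency parts of $\Riesz_1$ and $\Riesz_0-\Riesz_0^*$, this leaves only an odd convolution kernel on $\RR$ to be estimated (Proposition \ref{prop:low}). The idea of passing to $\Riesz_0-\Riesz_0^*$ is taken from \cite{Ma,MP}. In those papers one term of the asymptotic expansion of the kernel is also handled by a factorisation \cite[Proposition 8.2]{MP}, while the other terms at infinity call for the operator-valued theorem.

The results quoted without proof are classical: basic facts on Bessel functions and their integral transforms, Plancherel's theorem for the Jacobi transform, and the Calder\'on--Zygmund theorem on $\RR$. We do not revisit the sharpness of the exponents in Theorem \ref{thm:mult}, or the operator-valued theorem itself.

\subsection*{Notation}
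We drop the subscript $\nu$ and put $\alpha=\nu/2$. Points of $G$ are written $\bx=(x,u)$ and $\by=(y,v)$, and always $w=u-v$. As in \cite{MP}, $t^{[a,b]}$ means $t^a$ for $t\leq1$ and $t^b$ for $t\geq1$. Implicit constants may depend on $\nu$, on the exponents and on fixed cutoffs. An integral operator and its kernel are denoted by the same letter, and derivatives of a kernel act on $\bx$ unless otherwise indicated. The Schur norm
\[
\|K\|_\Sch=\sup_{\by}\int|K(\bx,\by)|\,\dd\mu(\bx)+\sup_{\bx}\int|K(\bx,\by)|\,\dd\mu(\by)
\]
dominates the operator norm on every $L^p$.

\section{Preliminaries}

\subsection{The Bessel operator and the Laplacian}

We recall some standard facts on Hankel convolution (see \cite{BH}). Let
\[
j(y)=\Gamma(\alpha)\sum_{n\geq0}\frac{(-y^2/4)^n}{n!\,\Gamma(n+\alpha)},\qquad
\Hank\phi(\xi)=\int_0^\infty\phi(x)\,j(\xi x)\,x^{\nu-1}\,\dd x .
\]
The Hankel transform $\Hank$ is a multiple of a unitary operator on $L^2(X)$, and it turns $L$ into multiplication by $\xi^2$. Let $\varpi$ be the probability measure on $[-1,1]$ proportional to $(1-\omega^2)^{(\nu-3)/2}\,\dd\omega$ if $\nu>1$, and to $\delta_{-1}+\delta_1$ if $\nu=1$. Write
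\[
z=(x^2+y^2-2\omega xy)^{1/2},\qquad\text{so that}\qquad z\geq|x-y|,\quad z\geq|x-\omega y| .
\]
For $\phi\in L^1(X)$, the operator $(\Hank\phi)(\sqrt L)$ has kernel $\int\phi(z)\,\dd\varpi(\omega)$, and
\begin{equation}\label{eq:haar}
\int_0^\infty\!\!\int\phi(z)\,\dd\varpi(\omega)\,y^{\nu-1}\,\dd y=\int_0^\infty\phi(z)\,z^{\nu-1}\,\dd z\qquad(x\geq0).
\end{equation}
The operator $e^{-tL}$ corresponds to $\phi(z)=ct^{-\alpha}e^{-z^2/4t}$, of integral one. Since $|\partial_xz|\leq1$, Schur's test gives
\begin{equation}\label{eq:heat}
\|e^{-tL}\|_{p\to p}\leq1,\qquad\|\partial_xe^{-tL}\|_{p\to p}\lesssim t^{-1/2}\qquad(1\leq p\leq\infty).
\end{equation}

The Hankel transform in $x$ turns the form $\|\nabla f\|_2^2$ into the direct integral of the forms of
\[
A_\xi=-\partial_u^2+\xi^2e^{2u}\quad\text{on }L^2(\RR),\qquad\xi>0 .
\]
Thus $F(\sqrt\Delta)$ acts on the fibre over $\xi$ as $F(\sqrt{A_\xi})$. Each $A_\xi$ is diagonalised by the Kontorovich--Lebedev transform \cite[\S10.43(v)]{DLMF} and has absolutely continuous spectrum. Hence $\Delta$ is injective, and multipliers may be altered on null sets. As $\|\nabla f\|_2=\|\Delta^{1/2}f\|_2$, the $\Riesz_i$ are contractions on $L^2$.

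The metric for which $Y_0,Y_1$ are orthonormal makes $G$ a geodesically convex half of the hyperbolic plane. Its distance $\varrho=\varrho(\bx,\by)$ satisfies
\begin{equation}\label{eq:dist}
\cosh\varrho=\cosh w+\frac{(x-y)^2}{2e^{u+v}} .
\end{equation}
Equivalently, $(x-y)^2+(e^u-e^v\cosh\varrho)^2=e^{2v}\sinh^2\varrho$. In particular,
\begin{equation}\label{eq:box}
|u-v|\leq\varrho,\qquad|x-y|\leq e^v\sinh\varrho .
\end{equation}

\subsection{Kernel formulas}

All our formulas come from the wave kernel of $A_\xi$. This kernel is known (see, e.g., \cite{ABO}), and it is quickly verified.

\begin{lm}\label{lm:wave}
For $t>0$, the kernel of $\sin(t\sqrt{A_\xi})/\sqrt{A_\xi}$ is
\[
\tfrac12\,\mathbf 1_{\{|w|<t\}}\,J_0(\xi\sqrt q),\qquad q=2e^{u+v}(\cosh t-\cosh w).
\]
\end{lm}

\begin{proof}
The entire function $E(q)=J_0(\xi\sqrt q)$ satisfies $4qE''+4E'=-\xi^2E$. From $q=2e^{u+v}\cosh t-e^{2u}-e^{2v}$ we find
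\[
q_t^2-q_u^2=4e^{2u}q,\qquad q_{tt}-q_{uu}=4e^{2u}.
\]
Hence $(\partial_t^2+A_\xi)E(q)=0$. For $f\in C_c^\infty(\RR)$ put $U(t,u)=\frac12\int_{u-t}^{u+t}E(q)f(v)\,\dd v$. The boundary terms in $(\partial_t^2-\partial_u^2)U$ cancel, because $E(q)=1$ on $v=u\pm t$. So $U$ is a smooth solution of $(\partial_t^2+A_\xi)U=0$, compactly supported in $u$, with $U(0)=0$ and $U_t(0)=f$. Such a solution is unique, by conservation of energy.
\end{proof}

For $\phi\in C_c^\infty([1,\infty))$ and $\beta>0$, let
\[
W^\beta\phi(c)=\frac1{\Gamma(\beta)}\int_0^\infty\phi(c+\sigma)\,\sigma^{\beta-1}\,\dd\sigma .
\]
These Weyl integrals form a semigroup, and $W^1(-\phi')=\phi$.

Let $\cE_\tau$ be the class of functions $F(s)=\int_\RR g(t)\cos(st)\,\dd t$, with $g$ smooth, even and supported in $[-\tau,\tau]$. For such an $F$, the function $\gamma(c)=g(\arccosh c)$ is smooth on $[1,\infty)$. Indeed, $g$ is a smooth function of $t^2$, and $\arccosh^2$ is analytic at $1$. Fix an integer $N>\alpha$ and set
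\begin{equation}\label{eq:h}
h=(-1)^NW^{N-\alpha}\gamma^{(N)},\qquad k(r)=h(\cosh r).
\end{equation}
Then $h$ is smooth, $W^\alpha h=\gamma$, and $k(r)=0$ for $r\geq\tau$. Given $\bx,\by,\omega$, we define $r\geq0$ by
\begin{equation}\label{eq:r}
\cosh r=\cosh w+\frac{z^2}{2e^{u+v}} .
\end{equation}
Note that $r\geq\varrho(\bx,\by)$. The next formula is a form of Abel inversion; compare \cite[Section 2.3]{MP}.

\begin{prop}\label{prop:kernel}
If $F\in\cE_\tau$, then $F(\sqrt\Delta)$ has the smooth symmetric kernel
\[
K(\bx,\by)=\frac{2^{1-\alpha}}{\Gamma(\alpha)}\int e^{-\alpha(u+v)}\,k(r)\,\dd\varpi(\omega).
\]
In particular, $K(\bx,\by)=0$ when $\varrho(\bx,\by)\geq\tau$.
\end{prop}

\begin{proof}
We have $F(s)=-2\int_0^\infty g'(t)\,s^{-1}\sin(st)\,\dd t$. Use Lemma \ref{lm:wave}, substitute $\sigma=\cosh t-\cosh w$, and write $c=\cosh w$ and $\eta=\xi^2e^{u+v}$. Expanding $J_0$ and $j$ in power series, we see that the kernel of $F(\sqrt{A_\xi})$ is
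\begin{align*}
-\int_0^\infty\gamma'(c+\sigma)J_0(\sqrt{2\eta\sigma})\,\dd\sigma
&=\sum_{n\geq0}\frac{(-\eta/2)^n}{n!}\,W^{n+1}(-\gamma')(c)\\
&=\sum_{n\geq0}\frac{(-\eta/2)^n}{n!}\,W^{n+\alpha}h(c)\\
&=\frac1{\Gamma(\alpha)}\int_0^\infty h(c+\sigma)\,j(\sqrt{2\eta\sigma})\,\sigma^{\alpha-1}\,\dd\sigma .
\end{align*}
With $\sigma=z^2/(2e^{u+v})$, the last expression becomes the Hankel transform at $\xi$ of the function $z\mapsto2^{1-\alpha}\Gamma(\alpha)^{-1}e^{-\alpha(u+v)}k(r)$.
\end{proof}

Let $I_\kappa$ be the modified Bessel function. The following formula is equivalent to a classical integral for a product of Bessel functions \cite[6.653]{GR}. Its counterpart for the heat semigroup is Yor's formula (see \cite{MY}).

\begin{prop}\label{prop:res}
For $\kappa>0$, the kernel of $(A_\xi+\kappa^2)^{-1}$ is
\[
\frac12\int_0^\infty\exp\Bigl(-a\cosh w-\frac{\xi^2e^{u+v}}{2a}\Bigr)\,I_\kappa(a)\,\frac{\dd a}a .
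\]
\end{prop}

\begin{proof}
Take the Laplace transform in $t$ in Lemma \ref{lm:wave}. With $\sigma$ and $\eta$ as above, the kernel is
\[
\frac12\int_0^\infty\frac{e^{-\kappa t}}{\sinh t}\,J_0(\sqrt{2\eta\sigma})\,\dd\sigma .
\]
Now insert $e^{-\kappa t}/\sinh t=\int_0^\infty e^{-a\cosh t}I_\kappa(a)\,\dd a$ \cite[6.611]{GR}, and use the identity $\int_0^\infty e^{-a\sigma}J_0(\sqrt{2\eta\sigma})\,\dd\sigma=a^{-1}e^{-\eta/2a}$. Fubini's theorem applies because $I_\kappa\geq0$ and $|J_0|\leq1$.
\end{proof}

\subsection{The Plancherel formula}

Let $\varphi_s$ be the even solution of
\[
\varphi''+\nu\coth r\,\varphi'=-(s^2+\alpha^2)\varphi,\qquad\varphi(0)=1 .
\]
This is the Jacobi function with parameters $((\nu-1)/2,-1/2)$. Suppose that $k(r)=h(\cosh r)$ with $h\in C_c^\infty([1,\infty))$, and let $\tilde k(s)=\int_0^\infty k\,\varphi_s\sinh^\nu r\,\dd r$ be its Jacobi transform. We use two facts from \cite[Sections 2 and 5]{Ko}. First, $\tilde k$ is a fixed multiple of the cosine transform of $t\mapsto W^\alpha h(\cosh t)$. Second,
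\begin{equation}\label{eq:jacobi}
\int_0^\infty|k|^2\sinh^\nu r\,\dd r=c_\nu\int_0^\infty|\tilde k(s)|^2\,\Bigl|\frac{\Gamma(\alpha+is)}{\Gamma(is)}\Bigr|^2\dd s .
\end{equation}
By Stirling's formula the density on the right is comparable to $s^{[2,\nu]}$. We therefore put
\[
\|F\|_*^2=\int_0^\infty|F(s)|^2\,s^{[2,\nu]}\,\dd s .
\]

\begin{lm}\label{lm:planch}
If $F\in\cE_\tau$ and $k$ is given by \eqref{eq:h}, then
\[
\int_0^\infty|k|^2\sinh^\nu r\,\dd r\lesssim\|F\|_*^2,\qquad
\int_0^\infty|k'+\alpha k|^2\sinh^\nu r\,\dd r\lesssim\|sF\|_*^2 .
\]
\end{lm}

\begin{proof}
Here $\tilde k$ is a fixed multiple of $F$, so \eqref{eq:jacobi} gives the first bound. The Jacobi transform of $-k''-\nu\coth r\,k'-\alpha^2k$ is $s^2\tilde k$. Pairing this function with $k$ and using the polarised form of \eqref{eq:jacobi}, we get
\[
\int_0^\infty\bigl(|k'|^2-\alpha^2|k|^2\bigr)\sinh^\nu r\,\dd r\simeq\|sF\|_*^2 .
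\]
Integrating the cross term $\alpha(|k|^2)'$ by parts yields
\[
\int_0^\infty|k'+\alpha k|^2\sinh^\nu r\,\dd r=\int_0^\infty\bigl(|k'|^2+\alpha^2(1-2\coth r)|k|^2\bigr)\sinh^\nu r\,\dd r .
\]
Since $1-2\coth r\leq-1$, the second bound follows.
\end{proof}

\section{Calder\'on--Zygmund theory}

This section is a condensed form of the argument of \cite{HS,Va} and \cite[Section 3]{MP}.

\begin{defin}\label{def:adm}
A rectangle $R=I\times[u-r,u+r)$, where $I=[m2^l,(m+1)2^l)$ with $m\in\NN$ and $l\in\ZZ$, is \emph{admissible}, of radius $r$, if
\[
e^u\sinh2r\leq|I|/2<e^u\sinh9r .
\]
We put $R^*=\{\bx\in G:\varrho(\bx,R)<r\}$. An \emph{atom} is a function $a$ of mean zero, supported in an admissible $R$, with $\|a\|_2\leq\mu(R)^{-1/2}$. The space $H^1$ consists of the sums $\sum c_na_n$ of atoms with $\sum|c_n|<\infty$, normed by the infimum of $\sum|c_n|$. The $\BMO$ seminorm of $f\in L^2_{\mathrm{loc}}$ is the supremum over admissible $R$ of $\mu(R)^{-1/2}\|f-f_R\|_{L^2(R)}$, where $f_R$ is the mean of $f$ on $R$.
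\end{defin}

\begin{lm}\label{lm:rect}
Let $R$ be admissible, of radius $r$.
\begin{enumerate}
\item[(i)] The diameter of $R$ is at most $38r$, and $\mu(R^*)\lesssim\mu(R)$.
\item[(ii)] $R$ can be split into two admissible halves of measure $\simeq\mu(R)$, in such a way that under repeated splitting the diameters tend to zero along every chain.
\end{enumerate}
Moreover, every bounded set lies in admissible rectangles of arbitrarily large measure.
\end{lm}

\begin{proof}
(i). Let $x_0$ be the midpoint of $I$. For $x\in I$, formula \eqref{eq:dist} gives
\[
\sinh\bigl(\tfrac12\varrho((x,u),(x_0,u))\bigr)=\tfrac12e^{-u}|x-x_0|\leq\sinh9r .
\]
So all of $R$ is within $19r$ of $(x_0,u)$. Next, $e^{u+r}\sinh r\leq e^u\sinh2r\leq|I|/2$. By \eqref{eq:box}, $R^*$ lies in the concentric rectangle with doubled sides. The measure $x^{\nu-1}\,\dd x$ is doubling, so $\mu(R^*)\lesssim\mu(R)$.

(ii). If $|I|/4\geq e^u\sinh2r$, bisect $I$; both halves are admissible. Otherwise bisect $[u-r,u+r)$. Both halves are again admissible, since
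\[
e^{u+r/2}\sinh r\leq|I|/2<2e^u\sinh2r\leq e^u\sinh4r\leq e^{u-r/2}\sinh(9r/2).
\]
The measures are comparable by doubling. The first case cannot occur infinitely many times in a row, so the radii tend to zero.

Finally, the rectangles $[0,2^l)\times[-r_l,r_l)$ with $\sinh2r_l=2^{l-1}$ are admissible, and they increase to $G$.
\end{proof}

Fix $\varepsilon>0$. For $\lambda>0$ we use the norm
\[
\|K\|_{(\lambda)}=\sup_{\by}\int|K(\bx,\by)|\,(1+\lambda\varrho(\bx,\by))^\varepsilon\,\dd\mu(\bx).
\]
By the triangle inequality it is submultiplicative under composition.

\begin{thm}\label{thm:CZ}
Let $T$ be bounded on $L^2$, with $T=\sum_{j\in\ZZ}S_jU_j$ in the strong operator topology. Suppose that $S_j,U_j$ are $L^2$-bounded integral operators, that $U_j(\bx,\by)$ is $C^1$ in $\by$, and that, uniformly in $j$,
\[
\|S_j\|_{(2^j)}+\|U_j\|_{(2^j)}+2^{-j}\sup_{\by}\int|\nabla_{\by}U_j(\bx,\by)|\,\dd\mu(\bx)\lesssim1 .
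\]
Then $T$ is bounded on $L^p$ for $1<p\leq2$, from $L^1$ to $L^{1,\infty}$ and from $H^1$ to $L^1$. Moreover, $T^*$ is bounded from $L^\infty$ to $\BMO$.
\end{thm}

\begin{proof}
Let $b\in L^2$ have mean zero and be supported in an admissible $R$ of radius $r$. Integrating $\nabla_{\by}U_j$ along geodesics and using Lemma \ref{lm:rect}(i), we obtain $\|S_jU_jb\|_1\lesssim\|U_jb\|_1\lesssim2^jr\|b\|_1$. The weighted bounds give $\|S_jU_jb\|_{L^1(G\setminus R^*)}\lesssim(2^jr)^{-\varepsilon}\|b\|_1$. Summing the smaller of the two estimates over $j$,
\begin{equation}\label{eq:horm}
\|Tb\|_{L^1(G\setminus R^*)}\lesssim\|b\|_1 .
\end{equation}

Let $f\in L^2$ have compact support, and let $t>0$. Choose an admissible rectangle containing the support, on which the mean of $|f|$ is at most $t$. Split it repeatedly, stopping at the rectangles $R_n$ where the mean of $|f|$ first exceeds $t$. These means are $\lesssim t$, and $\sum\mu(R_n)\leq\|f\|_1/t$. By martingale convergence, $|f|\leq t$ almost everywhere outside the $R_n$. Put $b_n=(f-f_{R_n})\mathbf 1_{R_n}$ and $g=f-\sum b_n$. The sum converges in $L^2$, and $\|g\|_2^2\lesssim t\|f\|_1$. By \eqref{eq:horm},
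\[
\mu\{|Tf|>t\}\leq\frac4{t^2}\|Tg\|_2^2+\sum_n\mu(R_n^*)+\frac2t\sum_n\|Tb_n\|_{L^1(G\setminus R_n^*)}\lesssim\frac{\|f\|_1}t .
\]
Density and interpolation give the weak type and $L^p$ bounds.

For an atom $a$, the Cauchy--Schwarz inequality on $R^*$ and \eqref{eq:horm} give $\|Ta\|_1\lesssim1$. By the weak type bound, $T$ can be applied termwise to an atomic decomposition. Hence $T$ maps $H^1$ boundedly into $L^1$.

Finally, let $f\in L^\infty$. On the mean-zero functions in $L^2(R)$, the functional $a\mapsto\int f\,\overline{Ta}\,\dd\mu$ has norm $\lesssim\mu(R)^{1/2}\|f\|_\infty$. The Riesz representation theorem, applied along rectangles increasing to $G$, defines $T^*f$ modulo constants and gives $\|T^*f\|_{\BMO}\lesssim\|f\|_\infty$.
\end{proof}

\section{Kernel estimates}

We begin with an integration formula. Recall that $r$ is defined by \eqref{eq:r}.

\begin{lm}\label{lm:int}
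For a Borel function $\phi\geq0$,
\begin{align*}
\Bigl\|\int e^{-\alpha(u+v)}\phi(r)\,\dd\varpi\Bigr\|_\Sch&\lesssim\int_0^\infty\phi(r)\,r^{[\alpha,1]}\sinh^\alpha r\,\dd r,\\
\Bigl\|\int e^{-\alpha(u+v)}\phi(r)\,e^{(w-r)/2}\,\dd\varpi\Bigr\|_\Sch&\lesssim\int_0^\infty\phi(r)\,r^{[\alpha,0]}\sinh^\alpha r\,\dd r .
\end{align*}
\end{lm}

\begin{proof}
Let $\theta$ be $0$ in the first case and $1/2$ in the second. Apply \eqref{eq:haar} and change variable from $z$ to $r$. Both integrals in the Schur norm are then equal to
\[
2^{\alpha-1}\int_0^\infty\phi(r)\sinh r\int_{-r}^re^{\theta(w-r)}(\cosh r-\cosh w)^{\alpha-1}\,\dd w\,\dd r .
\]
We have
\[
\cosh r-\cosh w=\tfrac12e^r(1-e^{w-r})(1-e^{-w-r})\simeq e^r\min\{1,r-w\}\min\{1,r+w\}.
\]
For $r\leq1$ the inner integral is thus $\simeq r^{2\alpha-1}$. For $r\geq1$ it is $\simeq re^{(\alpha-1)r}$ if $\theta=0$, and $\simeq e^{(\alpha-1)r}$ if $\theta=1/2$.
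\end{proof}

Put $V(\tau)=\tau^{[(\nu+1)/2,\,3/2]}$. The first estimate below corresponds to \cite[Proposition 5.1]{MP}. The second takes the place of the heat kernel estimates of that paper.

\begin{prop}\label{prop:main}
If $F\in\cE_\tau$, the kernel $K$ of $F(\sqrt\Delta)$ satisfies
\[
\|K\|_\Sch\lesssim V(\tau)\|F\|_*,\qquad\|\nabla K\|_\Sch\lesssim V(\tau)\bigl(\|sF\|_*+\tau^{-1}\|F\|_*\bigr).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:kernel}, Lemma \ref{lm:int}, the Cauchy--Schwarz inequality and Lemma \ref{lm:planch},
\[
\|K\|_\Sch\lesssim\int_0^\tau|k|\,r^{[\alpha,1]}\sinh^\alpha r\,\dd r\lesssim\Bigl(\int_0^\tau r^{[\nu,2]}\,\dd r\Bigr)^{1/2}\|F\|_*\simeq V(\tau)\|F\|_* .
\]

For the gradient, differentiate \eqref{eq:r}:
\begin{equation}\label{eq:Ycosh}
Y_0\cosh r=e^w-\cosh r,\qquad Y_1\cosh r=e^{-v}(x-\omega y).
\end{equation}
The square of the second expression is at most $e^{-2v}z^2=2e^w(\cosh r-\cosh w)$. It follows that $|\nabla\cosh r|^2\leq\sinh^2r$. So, where $r>0$, we have $|\nabla r|\leq1$ and, since $w\leq r$,
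\[
|\nabla(r+u)|^2\leq2+2Y_0r=2\,\frac{e^w-e^{-r}}{\sinh r}\leq4e^{w-r}.
\]
Now write
\[
\nabla\bigl(e^{-\alpha u}k(r)\bigr)=e^{-\alpha u}\bigl[(k'+\alpha k)\nabla r-\alpha k\,\nabla(r+u)\bigr].
\]
The two parts of Lemma \ref{lm:int} give
\[
\|\nabla K\|_\Sch\lesssim\int_0^\tau|k'+\alpha k|\,r^{[\alpha,1]}\sinh^\alpha r\,\dd r+\int_0^\tau|k|\,r^{[\alpha,0]}\sinh^\alpha r\,\dd r .
\]
We conclude as before by the Cauchy--Schwarz inequality and Lemma \ref{lm:planch}, noting that $\int_0^\tau r^{[\nu,0]}\,\dd r\lesssim\tau^{-2}V(\tau)^2$.
\end{proof}

Since $(\lambda s)^{[2,\nu]}\leq\lambda^{[2,\nu]}(1+s)^{2N}$ and $\lambda^{[3,\nu+1]}=V(1/\lambda)^{-2}$, we have
\begin{equation}\label{eq:scale}
\|F(\cdot/\lambda)\|_*\leq V(1/\lambda)^{-1}\,\|(1+|s|)^NF\|_2\qquad(\lambda>0).
\end{equation}

Fix a nonnegative $\zeta\in C_c^\infty(-1/4,1/4)$ with $\zeta(0)>0$, and put
\[
\Phi(s)=\int_\RR\zeta(t^2)\cos(st)\,\dd t,\qquad\Phi_\lambda=\Phi(\sqrt\Delta/\lambda).
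\]
Then $\Phi\in\cE_1$ and $\Phi>0$ on $[-2,2]$. The kernel of $\Phi_\lambda$ is real and symmetric, and it vanishes when $\varrho\geq1/\lambda$.

\begin{cor}\label{cor:Phi}
For all $\lambda>0$ we have $\|\Phi_\lambda\|_\Sch\lesssim1$ and $\|\nabla\Phi_\lambda\|_\Sch\lesssim\lambda$. If $\lambda\geq1$, then also $\|\nabla Y_i\Phi_\lambda\|_\Sch\lesssim\lambda^2$ for $i=0,1$.
\end{cor}

\begin{proof}
The first two bounds follow from \eqref{eq:scale} and Proposition \ref{prop:main} with $\tau=1/\lambda$.

Let $\lambda\geq1$. For $F=\Phi(\cdot/\lambda)$ we have $\gamma(c)=\lambda\zeta(\lambda^2\arccosh^2c)$. This function is supported in $[1,1+\lambda^{-2}]$, and $|\gamma^{(n)}|\lesssim_n\lambda^{1+2n}$. By \eqref{eq:h}, $|h^{(n)}|\lesssim_n\lambda^{\nu+1+2n}$. On the region $r\leq1/\lambda$ we have $|\nabla\cosh r|\lesssim1/\lambda$, and $|\nabla Y_i\cosh r|\lesssim1$ by \eqref{eq:Ycosh}. Hence
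\[
\bigl|\nabla Y_i\bigl(e^{-\alpha u}h(\cosh r)\bigr)\bigr|\lesssim e^{-\alpha u}\lambda^{\nu+3}\,\mathbf 1_{\{r\leq1/\lambda\}} .
\]
Lemma \ref{lm:int} gives the bound $\lambda^{\nu+3}\int_0^{1/\lambda}r^\nu\,\dd r\simeq\lambda^2$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $s_0>3/2+\varepsilon$ and $s_\infty>(\nu+1)/2+\varepsilon$. If $F$ is even and supported in $[-2,2]$, then
\[
\|F(\sqrt\Delta/\lambda)\|_{(\lambda)}\lesssim
\begin{cases}
\|F\|_{L^2_{s_0}}&\text{if }\lambda\leq1,\\
\|F\|_{L^2_{s_\infty}}+\lambda^{-(2-\nu)_+/2}\|F\|_{L^2_{s_0}}&\text{if }\lambda\geq1 .
\end{cases}
\]
\end{prop}

\begin{proof}
Take a standard even dyadic partition of unity $(\eta_\ell)_{\ell\geq0}$ on $\RR$. Thus $\eta_0$ is supported in $|t|\leq2$, and $\eta_\ell$ in $2^{\ell-1}\leq|t|\leq2^{\ell+1}$ for $\ell\geq1$. Define $F_\ell$ by $\widehat{F_\ell}=\eta_\ell\widehat F$. Then $F_\ell\in\cE_{2^{\ell+1}}$, and $\sum F_\ell$ converges uniformly to $F$ because $\widehat F\in L^1$. For $\beta\geq0$, the Leibniz rule and the compact support of $F$ give
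\[
\|(1+|s|)^NF_\ell\|_2\lesssim\sum_{n\leq N}\|(\eta_\ell\widehat F)^{(n)}\|_2\lesssim2^{-\ell\beta}\sum_{n\leq N}\|s^nF\|_{L^2_\beta}\lesssim2^{-\ell\beta}\|F\|_{L^2_\beta}.
\]
The kernel of $F_\ell(\sqrt\Delta/\lambda)$ is supported where $\lambda\varrho\leq2^{\ell+1}$. So Proposition \ref{prop:main} and \eqref{eq:scale} yield
\[
\|F_\ell(\sqrt\Delta/\lambda)\|_{(\lambda)}\lesssim2^{\ell(\varepsilon-\beta)}\,\frac{V(2^\ell/\lambda)}{V(1/\lambda)}\,\|F\|_{L^2_\beta}.
\]
There are three cases.
\begin{itemize}
\item If $\lambda\leq1$, the ratio is $2^{3\ell/2}$, and we take $\beta=s_0$.
\item If $1<\lambda<2^\ell$ and $\nu<2$, it is $2^{3\ell/2}\lambda^{-(2-\nu)/2}$, and again we take $\beta=s_0$.
\item Otherwise it is at most $2^{\ell(\nu+1)/2}$, and we take $\beta=s_\infty$.
\end{itemize}
Summing over $\ell$ finishes the proof.
\end{proof}

\section{Multiplier theorem and Riesz transforms for \texorpdfstring{$p\leq2$}{p<=2}}

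Fix a real, even, smooth function $\psi$, supported in $1/2\leq|s|\leq2$, with $\sum_{j\in\ZZ}\psi(2^{-j}s)=1$ for $s\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Choose $\varepsilon>0$ so small that Proposition \ref{prop:compact} applies. Put $m_j(s)=F(2^j|s|)\psi(s)/\Phi(s)$, so that
\[
F(\sqrt\Delta)=\sum_{j\in\ZZ}m_j(2^{-j}\sqrt\Delta)\,\Phi_{2^j}.
\]
We have $\|m_j\|_{L^2_\beta}\lesssim_\beta\|F(2^j\cdot)\chi\|_{L^2_\beta}$. Hence $S_j=m_j(2^{-j}\sqrt\Delta)$ satisfies the hypothesis of Theorem \ref{thm:CZ}, by \eqref{eq:hyp} and Proposition \ref{prop:compact}. So does $U_j=\Phi_{2^j}$, by Corollary \ref{cor:Phi} and the symmetry and support of its kernel. The same holds with $\overline F$ in place of $F$. Theorem \ref{thm:CZ} and duality give all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz} for $p\leq2$, with the endpoint bounds]
Take $\varepsilon=1$. Let $m(s)=\psi(s)/(|s|\Phi(s)^2)$ and $M_j=m(2^{-j}\sqrt\Delta)$. As $m$ is smooth, Proposition \ref{prop:compact} gives $\|M_j\|_{(2^j)}\lesssim1$. Moreover,
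\begin{equation}\label{eq:pieces}
\Riesz_i\,\psi(2^{-j}\sqrt\Delta)=(2^{-j}Y_i\Phi_{2^j})\,M_j\,\Phi_{2^j}.
\end{equation}
By Corollary \ref{cor:Phi}, Theorem \ref{thm:CZ} applies with $S_j=2^{-j}Y_i\Phi_{2^j}M_j$ and $U_j=\Phi_{2^j}$.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-boundedness of the Riesz transforms for \texorpdfstring{$p\geq2$}{p>=2}}

\subsection{High frequencies}

Let $\Psi(s)=\sum_{j\geq0}\psi(2^{-j}s)$. Then $\Psi(s)=1$ for $s\geq1$.

\begin{prop}\label{prop:high}
The operators $\Riesz_i\Psi(\sqrt\Delta)$ are bounded on $L^p$ for $2\leq p<\infty$.
\end{prop}

\begin{proof}
Taking adjoints in \eqref{eq:pieces},
\[
(\Riesz_i\Psi(\sqrt\Delta))^*=\sum_{j\geq0}(\Phi_{2^j}M_j)\,(2^{-j}Y_i\Phi_{2^j})^* .
\]
Only $j\geq0$ occurs, so the second-order bound in Corollary \ref{cor:Phi} is available. Thus Theorem \ref{thm:CZ} applies with $S_j=\Phi_{2^j}M_j$ and $U_j=(2^{-j}Y_i\Phi_{2^j})^*$. The claim follows by duality.
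\end{proof}

\subsection{An estimate on the real line}

For $\delta\in(0,1)$ and $b>0$, let
\[
\theta(a)=\int_\delta^1I_\kappa(a)\,\dd\kappa,\qquad\Theta_b(w)=e^{-b}\,\theta\Bigl(\frac b{\cosh w}\Bigr).
\]
Let $D_b$ and $C_b$ be the operators of convolution in the variable $u$ with $\Theta_b(w)$ and $\Theta_b(w)\tanh w$, respectively. The parameter $\delta$ only serves to make integrals converge absolutely. Constants are independent of $\delta$ unless we write $\lesssim_\delta$.

\begin{lm}\label{lm:line}
For $1<p<\infty$,
\begin{equation}\label{eq:uniform}
\|C_b\|_{p\to p}\lesssim(1+b)^{-3/2},\qquad\int_\RR\Theta_b(w)\,e^{-|w|}\,\dd w\lesssim(1+b)^{-1}.
\end{equation}
In addition,
\begin{equation}\label{eq:qual}
\int_\RR\Theta_b(w)\,\dd w\lesssim_\delta b^{[\delta,-1]},\qquad\int_\RR\Theta_b(w)\,|\tanh w|\,\dd w\lesssim_\delta(1+b)^{-3/2}.
\end{equation}
\end{lm}

\begin{proof}
For $0\leq\kappa\leq1$, the function $I_\kappa$ is positive and increasing on $(0,\infty)$, and
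\[
I_\kappa(a)\lesssim\min\{1,a^\kappa\}\,(1+a)^{-1/2}e^a .
\]
For $a\leq1$ this bound comes from the power series. For $a\geq1$ it comes from $I_\kappa\leq I_0$ and the asymptotics of $I_0$ \cite[\S\S10.37, 10.40]{DLMF}. Since $1-1/\cosh w\geq\min\{1,w^2\}/3$, we obtain
\begin{align}
\Theta_b(w)&\lesssim\min\{1,b^\delta\}\,(1+b)^{-1/2}e^{-bw^2/3}&&(|w|\leq1),\label{eq:near}\\
\Theta_b(w)&\lesssim e^{-b/3}\int_\delta^1b^\kappa e^{-\kappa|w|}\,\dd\kappa\lesssim\frac{(1+b)e^{-b/3}}{|w|}&&(|w|\geq1).\label{eq:far}
\end{align}
Integration in $w$ gives \eqref{eq:qual} and the second bound in \eqref{eq:uniform}.

Put $Q(w)=\sign(w)\mathbf 1_{\{|w|>1\}}\Theta_b(w)$ and $\Lambda=(1+b)e^{-b/3}$. By \eqref{eq:near} and \eqref{eq:far},
\[
\int_\RR|\Theta_b(w)\tanh w-Q(w)|\,\dd w\lesssim(1+b)^{-1/2}\int_0^1we^{-bw^2/3}\,\dd w+\Lambda\lesssim(1+b)^{-3/2}.
\]
The kernel $Q$ is odd, satisfies $|Q(w)|\lesssim\Lambda/|w|$, and decreases on $(1,\infty)$. Its total variation on $\{|w|\geq|t|\}$ is therefore $\lesssim\Lambda/|t|$, and so
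\[
\int_{|w|\geq2|t|}|Q(w-t)-Q(w)|\,\dd w\lesssim\Lambda\qquad(t\neq0).
\]
An odd kernel with these size and H\"ormander bounds defines a convolution operator of norm $\lesssim_p\Lambda$ on $L^p(\RR)$ \cite[Chapter II, \S3.2]{St}. This proves the bound for $C_b$ on $L^p(\RR)$, and hence on $L^p(G)$.
\end{proof}

\subsection{Low frequencies}

Let $\Omega(s)=\arctan(1/s)$ and $T_i=\Riesz_i\Omega(\sqrt\Delta)$.

\begin{prop}\label{prop:low}
The operators $T_0-T_0^*$ and $T_1$ are bounded on $L^p$ for $1<p<\infty$.
\end{prop}

\begin{proof}
Let $B=\int_\delta^1(\Delta+\kappa^2)^{-1}\,\dd\kappa$. As $\delta\to0$, the function $s\int_\delta^1(s^2+\kappa^2)^{-1}\,\dd\kappa$ increases to $\Omega(s)$ for $s>0$. Hence $Y_iB\to T_i$ and $(Y_iB)^*\to T_i^*$ strongly on $L^2$. By Fatou's lemma, it suffices to bound $Y_0B-(Y_0B)^*$ and $Y_1B$ on $L^p$ uniformly in $\delta$.

Define $P_b$ by $(P_bf)(\cdot,u)=\exp(-e^{2u}L/4b)f(\cdot,u)$. Applying \eqref{eq:heat} for each $u$ gives
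\begin{equation}\label{eq:P}
\|P_b\|_{p\to p}\leq1,\qquad\|Y_1P_b\|_{p\to p}\lesssim\sqrt b .
\end{equation}
By Proposition \ref{prop:res}, the kernel of $B$ on the fibre over $\xi$ is
\[
B_\xi(u,v)=\frac12\int_0^\infty\exp\Bigl(-a\cosh w-\frac{\xi^2e^{u+v}}{2a}\Bigr)\,\theta(a)\,\frac{\dd a}a .
\]
Substitute $a=b/\cosh w$. As $2e^{u+v}\cosh w=e^{2u}+e^{2v}$, the exponential splits:
\[
B_\xi(u,v)=\frac12\int_0^\infty e^{-\xi^2e^{2u}/4b}\;\Theta_b(u-v)\;e^{-\xi^2e^{2v}/4b}\,\frac{\dd b}b .
\]
In other words,
\begin{equation}\label{eq:factor}
B=\frac12\int_0^\infty P_bD_bP_b\,\frac{\dd b}b ,
\end{equation}
and the integral converges absolutely in operator norm by \eqref{eq:qual}.

\emph{The vertical derivative.} Since $B_\xi$ is real and symmetric, the fibre kernel of $Y_0B-(Y_0B)^*$ is the distribution $(\partial_u-\partial_v)B_\xi$. The field $\partial_u-\partial_v$ annihilates $u+v$ and sends $\cosh w$ to $2\sinh w$. Differentiate the first formula for $B_\xi$ under the integral sign, and then make the same substitution. This gives
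\[
(\partial_u-\partial_v)B_\xi=-\int_0^\infty e^{-\xi^2e^{2u}/4b}\;\Theta_b(w)\tanh w\;e^{-\xi^2e^{2v}/4b}\,\dd b .
\]
The computation is justified, against test functions, by \eqref{eq:qual} and Fubini's theorem. Therefore
\[
Y_0B-(Y_0B)^*=-\int_0^\infty P_bC_bP_b\,\dd b .
\]
By \eqref{eq:P} and \eqref{eq:uniform}, the norm of this operator on $L^p$ is $\lesssim\int_0^\infty(1+b)^{-3/2}\,\dd b<\infty$.

\emph{The horizontal derivative.} By \eqref{eq:P} and \eqref{eq:qual}, the closed operator $Y_1$ can be taken inside the integral in \eqref{eq:factor}. Write
\[
Y_1P_bD_bP_b=(Y_1P_b)C_bP_b+N_b .
\]
The first term has norm $\lesssim\sqrt b\,(1+b)^{-3/2}$ on $L^p$. The remainder is given by
\[
(N_bf)(\cdot,u)=\int_\RR(1-\tanh w)\,\Theta_b(w)\,e^u\partial_x\exp\Bigl(-\frac{e^{2u}+e^{2v}}{4b}L\Bigr)f(\cdot,v)\,\dd v .
\]
By \eqref{eq:heat}, the operator in the integrand has norm on $L^p(X)$ at most a constant times
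\[
\sqrt b\,(1-\tanh w)\min\{1,e^w\}\,\Theta_b(w)\lesssim\sqrt b\,e^{-|w|}\,\Theta_b(w).
\]
Young's inequality in $u$ and \eqref{eq:uniform} give $\|N_b\|_{p\to p}\lesssim\sqrt b\,(1+b)^{-1}$. Hence
\[
\|Y_1B\|_{p\to p}\lesssim\int_0^\infty\frac{\sqrt b}{1+b}\,\frac{\dd b}b<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz} for $p>2$]
The functions $\Omega$ and $\Xi=(1-\Psi)/\Omega$ satisfy Mihlin's condition of every order on $(0,\infty)$. By Theorem \ref{thm:mult}, $\Omega(\sqrt\Delta)$ and $\Xi(\sqrt\Delta)$ are bounded on $L^q$ for all $q\in(1,\infty)$.

Let $p>2$. We already know that $\Riesz_0$ is bounded on $L^{p'}$. So $T_0$ is bounded on $L^{p'}$, and $T_0^*$ is bounded on $L^p$. By Proposition \ref{prop:low}, both $T_0=(T_0-T_0^*)+T_0^*$ and $T_1$ are bounded on $L^p$. Finally,
\[
\Riesz_i=\Riesz_i\Psi(\sqrt\Delta)+T_i\,\Xi(\sqrt\Delta),
\]
and the first term is bounded on $L^p$ by Proposition \ref{prop:high}.
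\end{proof}

\end{document}
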